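\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Efun}{\mathcal{E}}
\newcommand{\lmin}{\lambda^{(0)}_{p}}
\newcommand{\lmax}{\lambda^{(1)}_{p}}
\newcommand{\hmin}{h^{(0)}_{p}}
\newcommand{\hmax}{h^{(1)}_{p}}

\begin{document}
\title[A short proof of Cheeger inequalities]
{A short proof of the general Cheeger inequalities for
$p$-Laplacians on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Cheeger inequalities of Keller/Mugnolo
for $p$-Laplacians on finite and infinite weighted graphs, with the
same constant and without any bound on the geometry. It consists of
one integration over level sets, the convexity of $|\cdot|^{p}$ and
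one application of H\"older's inequality. No substitute for the chain
rule is needed, and a single computation covers the Dirichlet and the
Neumann case. Since no eigenfunction enters, the Neumann estimate
holds without the assumption that a weak solution exists.
\end{abstract}

\maketitle

\section{Introduction}

A Cheeger inequality turns the information that all sets have large
boundary into a lower bound on a spectral gap. The first such estimate
was proven by Cheeger \cite{Che70} on manifolds, and its counterparts
on graphs go back to Dodziuk \cite{Dod84} and Alon/Milman
\cite{AM85}. For the $p$-Laplacian on graphs they were obtained by
Amghibech \cite{Amg03}, Takeuchi \cite{Tak03} and B\"uhler/Hein
\cite{BH09}; see \cite{TH18,Zha21} for higher eigenvalues. These
results require a normalization or involve the maximal vertex degree.
By weighting the boundary with an intrinsic metric,
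Bauer/Keller/Wojciechowski \cite{BKW15} removed this restriction for
$p=2$, and Keller/Mugnolo \cite{KM16} did so for all $p\in(1,\infty)$.

The proof in \cite{KM16} applies the area and co-area formulae to
$|f|^{p}$. It then passes from differences of $|f|^{p}$ to differences
of $f$ by Amghibech's inequality
\begin{align}\label{e:Amg}
|\alpha^{p}-\beta^{p}|\le
p\Big(\frac{\alpha^{p}+\beta^{p}}{2}\Big)^{(p-1)/p}|\alpha-\beta|,
\qquad \alpha,\beta\ge0,
\end{align}
and concludes by H\"older's inequality. The proof of \eqref{e:Amg}
given there combines Jensen's inequality, an algebraic identity and a
trapezoid estimate. In the Neumann case a further argument follows:
an eigenfunction is assumed to exist, is shown to change sign, and is
tested against its positive part.

In this paper we dispense with both \eqref{e:Amg} and the
eigenfunction. Rather than estimating the contribution of each edge
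separately, we write the level as $t=(1-s)f(x)+sf(y)$ and sum over all
ordered pairs $(x,y)$ with $s$ fixed. By symmetry, $f(x)$ and $f(y)$
lie in the same ball of a weighted $\ell^{p}$ space of pairs. Hence so
does the segment between them, and H\"older's inequality gives the
right constant at once. As the level runs through the whole real line,
functions that change sign need not be decomposed, and the Neumann
case only asks for the subtraction of a median.

Several ideas are borrowed. The integration over level sets is
Cheeger's. The closest earlier work is the calculus of Friedman/Tillich
\cite{FT04}, who extend functions linearly along the edges and exploit
the convexity of their $p$-th powers; we compare the two arguments in
Remark~\ref{r:compare}. Differences of powers are written as integrals
in the proof of \eqref{e:Amg} in \cite{KM16} and by Hua/Wang
\cite[Section~3]{HW18}, in both cases in order to estimate them edge
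by edge. Medians and signed powers are standard tools for Poincar\'e
inequalities, see e.g.\ \cite{Mat97,MST18,Zha21}. Our contribution is
to arrange these ideas so that no auxiliary result is left to prove.

Section~\ref{s:setup} fixes the notation. In Section~\ref{s:Cheeger}
we state the two Cheeger inequalities, prove one estimate for a single
function, and read off both inequalities from it. Numbered statements
of \cite{KM16} refer to the arXiv version.

\section{Set up}\label{s:setup}

\subsection{Graphs and energy}
Throughout, $p\in(1,\infty)$ and $q=p/(p-1)$. Let $X$ be a finite or
countable set with at least two elements and let $m:X\to(0,\infty)$,
regarded as a measure. A \emph{graph} over $(X,m)$ is a symmetric
function $b:X\times X\to[0,\infty)$ which vanishes on the diagonal and
satisfies $\sum_{y}b(x,y)<\infty$ for every $x\in X$. We write
$C_{c}(X)$ for the finitely supported real functions and
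$\|\cdot\|_{m,p}$ for the norm of the real space $\ell^{p}(X,m)$. With
$\nabla f(x,y):=f(x)-f(y)$, the \emph{energy} of $f:X\to\R$ is
\begin{align*}
\Efun_{p}(f):=\frac12\sum_{X\times X}b\,|\nabla f|^{p}\in[0,\infty].
\end{align*}
The Dirichlet and the Neumann spectral gap of the $p$-Laplacian are
\begin{align*}
\lmin:=\inf_{0\neq f\in C_{c}(X)}\frac{\Efun_{p}(f)}{\|f\|_{m,p}^{p}},
\qquad
\lmax:=\inf_{\mathrm{const}\neq f\in\ell^{p}(X,m)}
\frac{\Efun_{p}(f)}{\inf_{\gamma\in\R}\|f-\gamma\|_{m,p}^{p}},
\end{align*}
where the latter is considered only if $m(X)<\infty$.

\subsection{Intrinsic weights}
As in \cite{KM16}, let $R_{p}(b,m)$ be the set of all symmetric
functions $d:X\times X\to[0,\infty)$ such that
\begin{align}\label{e:intrinsic}
\sum_{y\in X}b(x,y)d(x,y)^{q}\le m(x),\qquad x\in X.
\end{align}
For $p=2$, the pseudo metrics in this set are the intrinsic metrics of
Frank/Lenz/Wingert \cite{FLW14}. If $m(x)=\sum_{y}b(x,y)$ for all $x$,
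then $d\equiv1$ is admissible, which is the classical normalized case.

\section{Cheeger inequalities}\label{s:Cheeger}

\subsection{Isoperimetric constants and main results}
For $d\in R_{p}(b,m)$ and $W\subseteq X$, we put
\begin{align*}
|\partial W|_{bd}:=\sum_{x\in W}\sum_{y\in X\setminus W}b(x,y)d(x,y).
\end{align*}
With $W$ running through non-empty sets, let
\begin{align*}
h^{(0)}(d):=\inf_{W\text{ finite}}\frac{|\partial W|_{bd}}{m(W)},
\qquad
h^{(1)}(d):=\inf_{m(W)\le m(X)/2}\frac{|\partial W|_{bd}}{m(W)},
\end{align*}
the latter again for $m(X)<\infty$. Both numbers are finite, as one
sees from $bd\le b+bd^{q}$ by testing with a single vertex. Their
suprema over $d\in R_{p}(b,m)$ are denoted by $\hmin$ and $\hmax$.

\begin{thm}\label{t:main1}
Every graph $b$ over $(X,m)$ satisfies
\begin{align*}
\frac{2^{p-1}}{p^{p}}\big(\hmin\big)^{p}\le\lmin.
\end{align*}
\end{thm}

\begin{thm}\label{t:main2}
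Every graph $b$ over $(X,m)$ with $m(X)<\infty$ satisfies
\begin{align*}
\frac{2^{p-1}}{p^{p}}\big(\hmax\big)^{p}\le\lmax.
\end{align*}
\end{thm}

These are Theorems~3.1 and~3.2 of \cite{KM16}, except that the second
one is stated there under the additional hypothesis that the
eigenvalue equation for $\lmax$ has a non-constant weak solution.

\subsection{An isoperimetric inequality for a single function}
For $f:X\to\R$ we use the level sets that point away from zero,
\begin{align*}
W_{t}(f):=\{f>t\}\quad\text{for }t>0,\qquad
W_{t}(f):=\{f<t\}\quad\text{for }t<0.
\end{align*}

\begin{thm}\label{t:general}
Let $d\in R_{p}(b,m)$, $f\in\ell^{p}(X,m)$ and $h\in[0,\infty)$. If
$h\,m(W_{t}(f))\le|\partial W_{t}(f)|_{bd}$ for all $t\neq0$, then
\begin{align*}
\frac{2^{p-1}}{p^{p}}h^{p}\|f\|_{m,p}^{p}\le\Efun_{p}(f).
\end{align*}
\end{thm}

\begin{proof}
We may assume $f\neq0$ and $\Efun_{p}(f)<\infty$, and we write
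$W_{t}=W_{t}(f)$. Let $I(x,y)$ be the closed interval with endpoints
$f(x)$ and $f(y)$, parametrized by
\begin{align*}
f_{s}(x,y):=(1-s)f(x)+sf(y),\qquad s\in[0,1].
\end{align*}
If $W_{t}$ contains exactly one of $x$ and $y$, then $t\in I(x,y)$.
Counting each such pair in both orders, we get
\begin{align*}
2h\,m(W_{t})\le2|\partial W_{t}|_{bd}
\le\sum_{X\times X}bd\,1_{I}(t).
\end{align*}
We integrate this over $\R\setminus\{0\}$ against $p|t|^{p-1}dt$; all
terms are non-negative, so sums and integrals commute. A vertex $x$
belongs to $W_{t}$ exactly when $t$ lies strictly between $0$ and
$f(x)$, so it contributes $2h\,m(x)|f(x)|^{p}$ on the left. On the
right we substitute $t=f_{s}(x,y)$. This gives
\begin{align}\label{e:levels}
2h\|f\|_{m,p}^{p}
\le\sum_{X\times X}bd\int_{I}p|t|^{p-1}dt
=p\int_{0}^{1}\sum_{X\times X}bd\,|\nabla f|\,|f_{s}|^{p-1}\,ds.
\end{align}
For each $s$, convexity of $|\cdot|^{p}$, symmetry of $bd^{q}$ and
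\eqref{e:intrinsic} yield
\begin{align}\label{e:ball}
\sum_{X\times X}bd^{q}|f_{s}|^{p}
\le\sum_{x,y\in X}(bd^{q})(x,y)\big((1-s)|f(x)|^{p}+s|f(y)|^{p}\big)
\le\|f\|_{m,p}^{p}.
\end{align}
So, by H\"older's inequality, the last sum in \eqref{e:levels} is at
most
\begin{align*}
\Big(\sum_{X\times X}b\,|\nabla f|^{p}\Big)^{1/p}
\Big(\sum_{X\times X}bd^{q}|f_{s}|^{p}\Big)^{1/q}
\le(2\Efun_{p}(f))^{1/p}\|f\|_{m,p}^{p-1}.
\end{align*}
Thus $2h\|f\|_{m,p}\le p(2\Efun_{p}(f))^{1/p}$, and the $p$-th power
of this is the claim.
\end{proof}

\subsection{Proof of the Cheeger inequalities}

\begin{proof}[Proof of Theorem~\ref{t:main1}]
For $f\in C_{c}(X)$ all sets $W_{t}(f)$ are finite, so
Theorem~\ref{t:general} applies with $h=h^{(0)}(d)$. Now take the
infimum over $f$ and the supremum over $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main2}]
Let $f\in\ell^{p}(X,m)$. As $m(X)<\infty$, the median
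\begin{align*}
\gamma:=\inf\{r\in\R\mid m(\{f>r\})\le m(X)/2\}
\end{align*}
is finite and $f-\gamma\in\ell^{p}(X,m)$. For $r>\gamma$ we have
$m(\{f>r\})\le m(X)/2$. For $r<\gamma$ we have $m(\{f>r\})>m(X)/2$
and hence $m(\{f<r\})<m(X)/2$. So every $W_{t}(f-\gamma)$ has measure
at most $m(X)/2$, and Theorem~\ref{t:general} gives
\begin{align*}
\frac{2^{p-1}}{p^{p}}h^{(1)}(d)^{p}\|f-\gamma\|_{m,p}^{p}
\le\Efun_{p}(f-\gamma)=\Efun_{p}(f).
\end{align*}
The norm on the left is at least $\inf_{c\in\R}\|f-c\|_{m,p}$. Now
take the infimum over non-constant $f$ and the supremum over $d$.
\end{proof}

\begin{rem}\label{r:compare}
(a) The auxiliary inequalities of \cite{KM16} come out as by-products.
For a single edge with $b=d=m=1$ and $f\ge0$, our bound on the middle
term of \eqref{e:levels} is \eqref{e:Amg}. Moreover,
\eqref{e:intrinsic} is used only in the last step of \eqref{e:ball}.
For an arbitrary symmetric $d\ge0$ and $k(x):=\sum_{y}(bd^{q})(x,y)$,
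the same proof therefore gives
\begin{align*}
2h\|f\|_{m,p}^{p}\le p(2\Efun_{p}(f))^{1/p}\|f\|_{k,p}^{p-1}
\end{align*}
whenever both factors on the right are finite. In the notation of
\cite[Theorem~3.5]{KM16}, the choice $f=|g|$ and $d=w/b$ on the edges
recovers that theorem.

(b) Replace each edge with $d>0$ by an interval of length
$d^{1/(p-1)}$, carrying $bd$ times Lebesgue measure. Then the average
of \eqref{e:ball} over $s$ is the comparison of edge and vertex norms
in \cite[Section~2.4]{FT04}, and our proof can be read as Cheeger's
argument on this metric graph. Friedman/Tillich develop their gradient
inequalities through a co-area formula for Lipschitz functions on such
a space and Federer--Fleming theorems, together with split functions
when there is no boundary. They work with functions supported on
finitely many edges. Above, the substitution in \eqref{e:levels} takes
the place of this theory, and neither finite support nor local
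finiteness is required in Theorem~\ref{t:general}.
\end{rem}

\begin{thebibliography}{BKW15}

\bibitem[AM85]{AM85}
N.~Alon and V.~D. Milman, \emph{$\lambda_{1}$, isoperimetric
inequalities for graphs, and superconcentrators}, J. Combin. Theory
Ser. B \textbf{38} (1985), 73--88.

\bibitem[Amg03]{Amg03}
S.~Amghibech, \emph{Eigenvalues of the discrete $p$-Laplacian for
graphs}, Ars Combin. \textbf{67} (2003), 283--302.

\bibitem[BH09]{BH09}
T.~B\"uhler and M.~Hein, \emph{Spectral clustering based on the graph
$p$-Laplacian}, Proc. 26th Int. Conf. Machine Learning, 2009, 81--88.

\bibitem[BKW15]{BKW15}
F.~Bauer, M.~Keller and R.~K. Wojciechowski, \emph{Cheeger
inequalities for unbounded graph Laplacians}, J. Eur. Math. Soc.
\textbf{17} (2015), 259--271.

\bibitem[Che70]{Che70}
J.~Cheeger, \emph{A lower bound for the smallest eigenvalue of the
Laplacian}, Problems in Analysis, Princeton Univ. Press, 1970,
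195--199.

\bibitem[Dod84]{Dod84}
J.~Dodziuk, \emph{Difference equations, isoperimetric inequality and
transience of certain random walks}, Trans. Amer. Math. Soc.
\textbf{284} (1984), 787--794.

\bibitem[FLW14]{FLW14}
R.~L. Frank, D.~Lenz and D.~Wingert, \emph{Intrinsic metrics for
non-local symmetric Dirichlet forms and applications to spectral
theory}, J. Funct. Anal. \textbf{266} (2014), 4765--4808.

\bibitem[FT04]{FT04}
J.~Friedman and J.-P. Tillich, \emph{Calculus on graphs},
arXiv:cs/0408028.

\bibitem[HW18]{HW18}
B.~Hua and L.~Wang, \emph{Dirichlet $p$-Laplacian eigenvalues and
Cheeger constants on symmetric graphs}, arXiv:1812.09667.

\bibitem[KM16]{KM16}
M.~Keller and D.~Mugnolo, \emph{General Cheeger inequalities for
$p$-Laplacians on graphs}, Nonlinear Anal. \textbf{147} (2016),
80--95; arXiv:1509.06062.

\bibitem[Mat97]{Mat97}
J.~Matou\v{s}ek, \emph{On embedding expanders into $\ell_{p}$ spaces},
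Israel J. Math. \textbf{102} (1997), 189--197.

\bibitem[MST18]{MST18}
J.~M. Maz\'on, M.~Solera and J.~Toledo, \emph{The heat flow on metric
random walk spaces}, arXiv:1806.01215.

\bibitem[Tak03]{Tak03}
H.~Takeuchi, \emph{The spectrum of the $p$-Laplacian and $p$-harmonic
morphisms on graphs}, Illinois J. Math. \textbf{47} (2003), 939--955.

\bibitem[TH18]{TH18}
F.~Tudisco and M.~Hein, \emph{A nodal domain theorem and a
higher-order Cheeger inequality for the graph $p$-Laplacian},
J. Spectr. Theory \textbf{8} (2018), 883--908.

\bibitem[Zha21]{Zha21}
D.~Zhang, \emph{Homological eigenvalues of graph $p$-Laplacians},
arXiv:2110.06054.

\end{thebibliography}
\end{document}
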